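\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\from}{\colon\thinspace}
\DeclareMathOperator{\Out}{Out}

\begin{document}

\title[An elementary volume bound]{An elementary proof of the volume
bound for periodic free factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Clay, Mangahas and Pettet showed that a noncyclically reducible outer
  automorphism of a free group has a periodic proper free factor whose
  volume is at most exponential in the word length of the automorphism.
  We give a short, self-contained proof. It includes an elementary proof
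  of the uniform bound on periods that their argument quotes.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a free group of finite rank $n \geq 2$. Call a free factor
\emph{proper} if it is neither trivial nor the whole group. Given
$\phi \in \Out(F)$, a subgroup $A$ with conjugacy class $[A]$ is
\emph{$\phi$--invariant} if $\phi[A] = [A]$, and \emph{$\phi$--periodic}
if $\phi^p[A] = [A]$ for some $p \geq 1$. When no proper free factor is
$\phi$--periodic, $\phi$ is \emph{fully irreducible}. This is the free
group counterpart of being pseudo-Anosov.

Kapovich \cite{Kapovich14} proved that full irreducibility is decidable.
Clay, Mangahas and Pettet \cite{CMP} then gave a ``list and check''
algorithm, modeled on that of Koberda and Mangahas \cite{KM} for mapping
classes. Their main theorem, Theorem~\ref{thm:main} below, bounds the
size of the free factors that have to be listed. There are further
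algorithms based on train tracks, due to Feighn and Handel \cite{FH18}
and to Kapovich \cite{Kapovich19}, but the only proof of
Theorem~\ref{thm:main} that we know of is the original one.

That proof has two substantial ingredients. The first is the Guirardel
core \cite{Guirardel}. Its volume is bounded above following Horbez
\cite{Horbez}, compared with the volume of the core for a subgroup, and
bounded below using sphere systems or common refinements of trees. The
second is a uniform bound on the periods of free factors, quoted from
the train track theory of Feighn--Handel \cite{FH11} and Handel--Mosher
\cite{HM}. Guerch \cite{Guerch} has recently reproved this second
ingredient, using relative train tracks and JSJ decompositions.

In this note we replace both. The core gives way to one observation: if
the minimal subtrees of two subgroups are far apart, then those of their
images under an automorphism are disjoint. The bound on periods comes
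from computing one coefficient of a Magnus expansion. We assume only
basic facts about reduced words, minimal subtrees and fundamental groups
of graphs.

\section{Statement of Results}\label{sec:results}

Fix a basis $\calX$ of $F$, with Cayley tree $T$. A nontrivial finitely
generated subgroup $A \leq F$ has a \emph{minimal subtree} $T_A$. This is
the union of the axes of the nontrivial elements of $A$, and it lies in
every nonempty subtree preserved by $A$. The finite graph $T_A/A$ is the
\emph{Stallings core} of $A$ \cite{Stallings}, and its number of edges is
the \emph{volume} $\|A\|_\calX$. Fix also a finite generating set $\calS$
of $\Out(F)$, with word length $|\cdot|_\calS$.

\begin{theorem}[Clay--Mangahas--Pettet \cite{CMP}]\label{thm:main}
  From $\calX$ and $\calS$ one can compute a constant $C$ such that every
  $\phi \in \Out(F)$ satisfies at least one of the following:
  \begin{itemize}
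  \item[(i)] $\phi$ is fully irreducible;
  \item[(ii)] some free factor of rank $1$ is $\phi$--periodic;
  \item[(iii)] some proper free factor $A$ with
    $\|A\|_\calX \leq C^{|\phi|_\calS}$ is $\phi$--periodic.
  \end{itemize}
\end{theorem}

If (i) and (ii) both fail, $\phi$ is called \emph{noncyclically
reducible}. In that case we take a periodic proper free factor $A$ of
least rank. It is invariant under a bounded power of $\phi$
(Section~\ref{sec:periods}, Proposition~\ref{prop:period}). If its
Stallings core contained a very long unbranched arc, then deleting that
arc would produce a periodic free factor of smaller rank
(Section~\ref{sec:volume}, Proposition~\ref{prop:volume}). We combine
these two facts in Section~\ref{sec:main}, which ends with a formula
for~$C$.

The outline is that of \cite{CMP}: pass to a power, take a minimal
factor, and follow the longest arc of its core through boundedly many
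iterates. What is offered here is the proofs of the two propositions. The
older ideas that enter them are credited where they are used. Before
giving the proofs, we recall what the theorem is for.

\section{The list and check algorithm}\label{sec:algorithm}

The algorithm of \cite[Section~3]{CMP} runs two processes in turn.
Nothing in the later sections depends on it.

\medskip

\noindent\textbf{Process I} either finds that $\phi$ is not fully
irreducible or rules out (ii). It combines algorithms of Bestvina--Handel,
Turner and Whitehead, and we neither change nor reprove it.

\medskip

\noindent\textbf{Process II} lists the finitely many conjugacy classes of
proper free factors of volume at most $C^{|\phi|_\calS}$. It tests each
for invariance under a power of $\phi$ that acts trivially on
$H_1(F;\BZ/3)$. By Proposition~\ref{prop:period}, the classes that pass
are exactly the periodic ones on the list. Since (ii) has been ruled out,
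Theorem~\ref{thm:main} shows that $\phi$ is fully irreducible if and only
if none passes.

\section{Trees and Automorphisms}\label{sec:trees}

Give the edges of $T$ length $1$, write $d$ for the resulting metric, and
identify the vertex set with $F$. For $\phi \in \Out(F)$ put
\[
  \lambda(\phi) = \min_{\Phi} \, \max_{x \in \calX} \,
  \max\bigl\{ |\Phi(x)|_\calX, \, |\Phi^{-1}(x)|_\calX \bigr\},
\]
where $\Phi$ ranges over the automorphisms representing $\phi$. If $\Phi$
attains the minimum, then $\Phi$ and $\Phi^{-1}$ are
$\lambda(\phi)$--Lipschitz maps of $(F,d)$. Clearly
$\lambda(\phi^{-1}) = \lambda(\phi)$ and
$\lambda(\phi\psi) \leq \lambda(\phi)\lambda(\psi)$.

We need only one metric estimate. It is an easy relative of Cooper's
bounded cancellation lemma \cite{Cooper}.

\begin{lemma}\label{lem:disjoint}
  Let $\Phi$ be any representative of $\phi \in \Out(F)$, and let
  $B,B' \leq F$ be nontrivial and finitely generated. If
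  $d(T_B,T_{B'}) > \lambda(\phi)^2$, then $T_{\Phi(B)}$ and
  $T_{\Phi(B')}$ are disjoint.
\end{lemma}

\begin{proof}
  Let $L = \lambda(\phi)$. Changing the representative translates
  $T_{\Phi(B)}$ and $T_{\Phi(B')}$ by the same element of $F$, so we may
  assume that $\Phi$ and $\Phi^{-1}$ are $L$--Lipschitz.

  For each edge $[u,v]$ of $T_B$, the geodesic $[\Phi(u),\Phi(v)]$ has
  length at most $L$. The union of these geodesics is connected and
  preserved by $\Phi(B)$, so it contains $T_{\Phi(B)}$. Hence every point
  of $T_{\Phi(B)}$ is within $L/2$ of $\Phi(u)$ for some vertex $u$ of
  $T_B$. The same holds for $B'$. A common point of $T_{\Phi(B)}$ and
  $T_{\Phi(B')}$ would therefore give vertices $u \in T_B$ and
  $u' \in T_{B'}$ with $d(\Phi(u),\Phi(u')) \leq L$, and so with
  $d(u,u') \leq L^2$.
\end{proof}

\section{Invariant subgroups and volume bounds}\label{sec:volume}

Let $A \leq F$ have finite rank $r \geq 2$. The graph $T_A/A$ has Euler
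characteristic $1-r$ and no vertex of degree one. Its vertices of degree
at least three therefore cut it into at most $3r-3$ arcs, its
\emph{natural edges}. The next proposition does the work of
\cite[Sections~5 and~6]{CMP}. Long natural edges are also played against
bounded cancellation in Mutanguha's study of endomorphisms
\cite{Mutanguha}.

\begin{proposition}\label{prop:volume}
  Let $A \leq F$ be a $\phi$--invariant subgroup of finite rank
  $r \geq 2$, and put $N = 2^{3r-3}$. If no proper free factor of $A$ is
  $\phi$--periodic, then
  \[ \|A\|_\calX \leq (3r-3)\,\lambda(\phi)^{2N}. \]
\end{proposition}

\begin{proof}
  Suppose the inequality fails. Then $\Gamma = T_A/A$ has a natural edge
  $e$ of length greater than $\lambda(\phi)^{2N}$. Deleting the interior
  of $e$ leaves a nonempty graph of Euler characteristic $2-r \leq 0$, so
  some component $\Delta$ of it is not a tree. Let
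  $\widetilde\Delta \subset T_A$ be a component of the preimage of
  $\Delta$, and let $B$ be its stabilizer in $A$. Then
  $B = \pi_1(\Delta)$ is a nontrivial free factor of $A = \pi_1(\Gamma)$.
  It is proper because $T_B \subseteq \widetilde\Delta \subsetneq T_A$.
  We will show that $B$ is $\phi$--periodic, a contradiction.

  If $a \in A - B$, any path from $\widetilde\Delta$ to
  $a\widetilde\Delta$ crosses an entire lift of $e$. Hence
  \[ d(T_B,T_{aBa^{-1}}) = d(T_B,aT_B) > \lambda(\phi)^{2N}. \]
  Choose a representative $\Phi$ of $\phi$ with $\Phi(A) = A$, and put
  $B_i = \Phi^i(B)$ for $0 \leq i \leq N$. We have
  $\lambda(\phi^i) \leq \lambda(\phi)^N$, and $\Phi^i$ maps $A - B$ onto
  $A - B_i$. So Lemma~\ref{lem:disjoint}, applied to $\Phi^i$, gives
  \[
    T_{B_i} \cap aT_{B_i} = \emptyset
    \qquad \text{for all } a \in A - B_i.
  \]

  Let $\Gamma_i$ be the image of $T_{B_i}$ in $\Gamma$. Its preimage in
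  $T_A$ is $\bigcup_{a \in A} aT_{B_i}$. By the last display, the
  components of this preimage are the trees $aT_{B_i}$, and their
  stabilizers in $A$ are the groups $aB_ia^{-1}$. Thus $\Gamma_i$
  determines $[B_i]$.

  Since $T_{B_i}$ is a union of lines in $T_A$, the graph $\Gamma_i$ is a
  union of natural edges. There are at most $N$ such unions, so
  $\Gamma_i = \Gamma_j$ for some $0 \leq i < j \leq N$. Then
  $[B_i] = [B_j]$, and hence $\phi^{j-i}[B] = [B]$.
\end{proof}

\section{Periodicity and the Magnus Expansion}\label{sec:periods}

It remains to pass from periodic free factors to invariant ones. We start
with the linear version of this step. It is well known, and the proof is
the classical argument for Minkowski's theorem that the level $3$
congruence subgroup is torsion free \cite{Minkowski}.

\begin{lemma}\label{lem:linear}
  Let $V$ be a free abelian group of finite rank, and let $M$ be an
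  endomorphism of $V$ with $M \equiv I \pmod 3$. If a subspace
  $W \subseteq V \otimes \BQ$ satisfies $M^pW \subseteq W$ for some
  $p \geq 1$, then $MW \subseteq W$.
\end{lemma}

\begin{proof}
  The subgroup $W \cap V$ spans $W$ and is a direct summand of $V$. Extend
  a basis of it to a basis of $V$. A matrix $X$ then maps $W$ into $W$
  exactly when its lower left block $\beta(X)$ vanishes.

  Write $M = I + 3D$ and suppose that $\beta(D) \neq 0$. Let $3^j$ be the
  largest power of $3$ dividing all entries of $\beta(D)$. Modulo $3^j$
  the matrix $D$ is block triangular, so $3^j$ divides $\beta(D^m)$ for
  all $m$. Expanding $\beta((I+3D)^p) = 0$ and dividing by $3p$ gives
  \[
    \beta(D) = -\sum_{m=2}^{p} \binom{p-1}{m-1}\,
    \frac{3^{m-1}}{m}\,\beta(D^m).
  \]
  For $m \geq 2$ we have $m < 3^{m-1}$, so $3^{m-1}/m$ has positive
  $3$--adic valuation. Hence $3^{j+1}$ divides $\beta(D)$, a
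  contradiction.
\end{proof}

The next statement is due to Handel and Mosher
\cite[Theorem~II.3.1]{HM}. We deduce it from Lemma~\ref{lem:linear}. The
expansion and the coefficient that we use are those with which Magnus
\cite{Magnus} embedded $F$ in a power series ring. We take the expansion
modulo commutators, as is done for instance in \cite{KK}. We also rescale
its variables by $3$, a device familiar from $p$--adic proofs of theorems
of Skolem--Mahler--Lech type such as \cite{Bell}. The use of nilpotent
quotients to rule out torsion in $\Out(F)$ goes back to Baumslag and
Taylor \cite{BT}.

\begin{proposition}\label{prop:period}
  If $\phi \in \Out(F)$ acts trivially on $H_1(F;\BZ/3)$, then every
  $\phi$--periodic proper free factor $A$ of $F$ is $\phi$--invariant.
\end{proposition}

\begin{proof}
  Let $\Phi$ represent $\phi$, and suppose $\phi^p[A] = [A]$ with
  $p \geq 1$. Choose a basis $y_1,\dots,y_n$ of $F$ such that
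  $A = \langle y_1,\dots,y_r \rangle$. The main point is that $\Phi(a)$
  is conjugate into $A$ for each nontrivial $a \in A$. Fix such an $a$,
  and choose a conjugate
  \[ b = y_{i_1}^{s_1} \cdots y_{i_k}^{s_k} \]
  of $\Phi(a)$ with $k$ as small as possible. Then every $s_j$ is nonzero
  and, if $k \geq 2$, cyclically consecutive indices are distinct. We show
  that $b \in A$.

  \medskip

  \noindent\emph{Step 1: linearizing $\Phi$.}
  Let $R$ be the ring of integer polynomials in noncommuting variables
  $Y_1,\dots,Y_n$, modulo the monomials of degree greater than $k$. Each
  $Y_i$ is nilpotent, so $y_i \mapsto 1 + 3Y_i$ defines a homomorphism
  $\mu \from F \to R^\times$, and
  \[
    \mu(y_i^s) = \sum_{m=0}^{k} \binom{s}{m} 3^m Y_i^m
    \qquad \text{for all } s \in \BZ.
  \]
  Thus in $\mu(g)$ the constant term is $1$, the coefficient of $Y_i$ is
  three times the exponent sum of $y_i$ in $g$, and all other coefficients
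  are divisible by $9$. By the hypothesis on $\phi$, it follows that
  $\mu(\Phi(y_i)) = 1 + 3Z_i$, where $Z_i$ has no constant term and
  $Z_i \equiv Y_i \pmod{3R}$. The substitution $Y_i \mapsto Z_i$ therefore
  defines a ring endomorphism $\sigma$ of $R$ that is the identity modulo
  $3$. Checking on generators gives $\sigma\mu = \mu\Phi$.

  Let $V$ be the quotient of $R$ by the additive subgroup generated by all
  $uv - vu$ with $u,v \in R$. It is free abelian, with basis the monomials
  of degree at most $k$ taken up to cyclic permutation. Let
  $\tau \from F \to V$ be $\mu$ followed by the quotient map, and let $M$
  be the endomorphism of $V$ induced by $\sigma$. Then $\tau$ is constant
  on conjugacy classes, $M\tau = \tau\Phi$, and $M \equiv I \pmod 3$.

  \medskip

  \noindent\emph{Step 2: one coefficient.}
  Let $W \subseteq V \otimes \BQ$ be the span of $\tau(A)$. Since
  $\Phi^p(A)$ is conjugate to $A$, we have $M^pW \subseteq W$. By
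  Lemma~\ref{lem:linear}, $\tau(b) = M\tau(a)$ lies in $W$. In particular,
  $\tau(b)$ involves only the variables $Y_1,\dots,Y_r$.

  On the other hand, multiplying out
  $\mu(b) = \mu(y_{i_1}^{s_1}) \cdots \mu(y_{i_k}^{s_k})$ gives a sum of
  multiples of the monomials $Y_{i_1}^{m_1} \cdots Y_{i_k}^{m_k}$. A cyclic
  permutation of $w = Y_{i_1} \cdots Y_{i_k}$ has degree $k$ and has no two
  equal adjacent letters. It can therefore arise only when $\sum m_j = k$
  and every $m_j \leq 1$, that is, when every $m_j = 1$. So the
  coefficient of the class of $w$ in $\tau(b)$ is
  $3^k s_1 \cdots s_k \neq 0$. Hence every $i_j \leq r$, and $b \in A$.

  \medskip

  \noindent\emph{Step 3: from elements to the subgroup.}
  We now know that every element of $\Phi(A)$ is conjugate into $A$.
  Change the representative $\Phi$ so that $\Phi(A) \cap A$ contains some
  $c \neq 1$. Suppose there is an element $z \in \Phi(A) - A$. Being
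  conjugate into $A$, it has the form $z = uhc'h^{-1}u^{-1}$, where
  $u,c' \in A$, $c' \neq 1$, and $h$ is a nonempty reduced word whose first
  and last letters lie outside $A$. Then $cz \in \Phi(A)$ is conjugate to
  \[ (u^{-1}cu) \cdot h \cdot c' \cdot h^{-1}. \]
  With each of the four factors written in reduced form, this word is
  cyclically reduced and contains a letter outside $A$. So $cz$ is not
  conjugate into $A$, a contradiction. Therefore $\Phi(A) \leq A$.

  Finally, for some $g \in F$ we have
  $gAg^{-1} = \Phi^p(A) \leq \Phi(A) \leq A$. As $A$ is generated by part
  of a basis, $gAg^{-1} \leq A$ forces $g \in A$. Hence $\Phi(A) = A$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Suppose that $\phi$ satisfies neither (i) nor (ii). Then $\phi \neq 1$, so
$|\phi|_\calS \geq 1$. Let $A$ be a $\phi$--periodic proper free factor of
least rank $r$, so that $2 \leq r < n$. A proper free factor of $A$ is a
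proper free factor of $F$ of smaller rank, and hence is not
$\phi$--periodic.

Let $q$ be the order of the matrix by which $\phi$ acts on
$H_1(F;\BZ/3)$. By the Cayley--Hamilton theorem, the powers of this matrix
lie in a vector space of dimension at most $n$ over $\BZ/3$, so
$q \leq 3^n$. The elements $\phi$ and $\phi^q$ have the same periodic
subgroups. By Proposition~\ref{prop:period}, $A$ is $\phi^q$--invariant,
and Proposition~\ref{prop:volume} applied to $\phi^q$ gives
\[
  \|A\|_\calX \leq (3r-3)\,\lambda(\phi^q)^{2^{3r-2}}
  \leq 3n\,\lambda(\phi)^{3^n \cdot 8^n}.
\]

Choose an automorphism $\Psi$ representing each element of $\calS$, and
let $\Lambda$ be the largest of the finitely many lengths
$|\Psi^{\pm 1}(x)|_\calX$ with $x \in \calX$. Then $\Lambda$ is computable
and $\lambda(\phi) \leq \Lambda^{|\phi|_\calS}$. Since
$|\phi|_\calS \geq 1$, we conclude that
$\|A\|_\calX \leq C^{|\phi|_\calS}$, where
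\[ C = 3n\,\Lambda^{24^n}. \]
This is (iii), and the theorem is proved. \qed

\end{document}
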